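# A floor on the dark matter γ-ray signal from Sgr A*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on dark matter (DM) annihilation from Sgr A* vary by many orders of magnitude with the heating of the DM spike and the shape of the halo. We derive a lower bound on the signal that uses neither the spike nor the present-day halo. We start from the NFW cusp on which the adiabatic spike is built. Within the isotropic Fokker–Planck description, we prove that a definite DM mass stays bound to the nuclear star cluster for every heating history below a stated strength. With heating by stars and stellar black holes, a perfectly absorbing central parsec, and arbitrary evolution beyond about 60 pc, we find $J\ge5.1\times10^{22}\ {\rm GeV^2\,cm^{-5}}$ within $0.1^\circ$. This strengthens the H.E.S.S. limits for heated spikes by a factor of 78 relative to the NFW benchmark, and by about 6000 relative to the cored one.

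## 1 Introduction

DM heavier than a TeV is best tested through its annihilation products, and the Galactic Center is the brightest expected source. If Sgr A* grew slowly inside a DM cusp, it is surrounded by a dense spike [1].

Balaji, Sachdeva, Sala and Silk (BSSS) [2] used the H.E.S.S. spectrum of Sgr A* [3] to limit $\langle\sigma v\rangle$ for several spike and halo benchmarks. An unheated spike on an NFW halo gives about $10^{-30}\ {\rm cm^3\,s^{-1}}$. Stellar heating relaxes this to $10^{-24}$–$10^{-23}$, and a cored halo to $10^{-22}$–$10^{-20}$. Line searches have since been recast with a similar profile [4].

Recent work makes the heated case the important one. Herrera et al. [5] find that stars drive the spike to a slope of $3/2$ within a few Gyr. Sharpe et al. [6] find that stellar black holes and their inspirals deplete it further, and conclude that annihilation limits are much weakened. Karydas et al. [7] argue that the innermost part survives. A limit that holds whoever is right would be useful.

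The H.E.S.S. aperture has a radius of 14 pc, forty times that of the spike. It contains much of the nuclear star cluster, whose growth also compresses the DM. This contraction is well known [8–10]. Bertone and Merritt [11] and Vasiliev and Zelnikov [12] evolved contracted models numerically. The latter found little scatter in the final signal, roughly $2\times10^{22}$–$2\times10^{24}\ {\rm GeV^2\,cm^{-5}}$ in our units. Those results apply to chosen heating laws, potentials and boundary conditions.

Here we prove a lower bound that holds for all heating histories and potentials satisfying explicit inequalities, with no boundary conditions. A signal of this size was anticipated in [11, 12]. What is new is the guarantee that it survives the loss of the spike and the later formation of a core, and the limits that follow. All numbers below come from closed formulas; no simulation or new fit is involved.

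## 2 Dark matter around Sgr A*

### 2.1 Dark matter in phase space

We take a spherical, slowly varying potential $\Phi$ and an isotropic DM distribution $f$. A particle of specific energy $E$ has speed $w(r)=\sqrt{2(E-\Phi)_+}$. The phase volume below $E$ and the density of states are

$$
h=\frac{16\pi^2}{3}\int r^2w^3\,dr,\qquad g=\frac{dh}{dE}=16\pi^2\int r^2w\,dr .
$$

Integration by parts gives $3h/g=\langle w^2\rangle=\langle v_c^2\rangle$, where $v_c$ is the circular speed and the average is over the energy shell.

Slow changes of $\Phi$ conserve $f(h)$. The orbit-averaged Fokker–Planck equation therefore reads [11, 13]

$$
\partial_tf=\partial_h\big(gD_E\,\partial_hf\big)-\nu f ,\tag{2.1}
$$

where $D_E$ is the energy diffusion coefficient and $\nu$ the loss rate.

We label orbits by a length $x$, defined through

$$
h=\kappa v_0^3x^3,\qquad \kappa=\frac{4\pi}{3}\Big(\frac{2\pi}{3}\Big)^{3/2}=12.70 .
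$$

In a reference potential with constant circular speed $v_0$, the speed is $w_0(r)=v_0\sqrt{2\ln_+(x/r)}$, and $x$ is the largest radius reached. With $u=\kappa v_0^3f$, the mass element is $3u\,x^2dx$, and Eq. (2.1) becomes

$$
\partial_tu=\frac1{x^2}\partial_x\big(x^2D\,\partial_xu\big)-\nu u,\qquad D=\frac{D_E}{3\kappa v_0^3\,x\,\langle w^2\rangle}.\tag{2.2}
$$

We assume that today

$$
v_c(r)\ge v_0=110\ {\rm km\,s^{-1}}\tag{2.3}
$$

at all radii considered. The fiducial mass model of [14], with a black hole of mass $M_\bullet=4.3\times10^6M_\odot$ added, has $v_c\simeq115$–$130\ {\rm km\,s^{-1}}$ between 2 and 60 pc. It is larger on either side.

Eq. (2.3) implies that *an orbit with label $x$ stays inside $r\le x$*. Otherwise $w>w_0$ on all of $(0,x)$, and the phase volume would exceed $\kappa v_0^3x^3$.

### 2.2 Dark matter in the initial halo

The NFW profile of [2] has the cusp $\rho=A/r$, with $A=171.7\,M_\odot\,{\rm pc}^{-2}$. Its own potential is $\Phi=\alpha r$, with $\alpha=2\pi GA$. Direct integration gives

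$$
f=\frac{3A\alpha}{8\sqrt2\,\pi}E^{-5/2},\qquad h=\frac{16\pi^2}{3}\,2^{3/2}B\big(3,\tfrac52\big)\frac{E^{9/2}}{\alpha^3}.
$$

Eliminating $E$,

$$
u=k\,x^{-5/3},\qquad k=0.1279\,\frac{\alpha^{1/3}v_0^{4/3}}{G}=2.61\times10^4\,M_\odot\,{\rm pc}^{-4/3}.\tag{2.4}
$$

An orbit with label $x$ initially reached $15.4\,(x/{\rm pc})^{2/3}$ pc.

Eq. (2.4) is the initial state behind the usual spike. In the Kepler potential of Sgr A* it gives $\rho=9.2\times10^3(r/{\rm pc})^{-7/3}M_\odot\,{\rm pc}^{-3}$. The anisotropic calculation of [1] gives the same slope and the coefficient $8.9\times10^3$.

BSSS adopt this slope, but join the spike at 0.34 pc to an uncontracted halo. We instead follow the same initial state through the growth of both the black hole and the stars. This is the origin of our larger signal.

### 2.3 Dark matter in the nuclear star cluster

We use Eq. (2.2) only on a window of labels $x_-\le x\le x_+$, for times $0\le t\le T$. Choose $0<x_-<x_n\le x_i$, a number $\lambda>1$, and continuous functions $D_{\rm in}(t),D_{\rm out}(t)\ge0$ with time integrals $\tau_{\rm in},\tau_{\rm out}$. Define

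$$
x_0^2=x_i^2+6\tau_{\rm out},\qquad x_c=\lambda x_0,\qquad x_+=\frac{x_c}{1-\frac35\lambda^{-2/3}},
$$

and set $q=x_-/x_n$ and $u_i=kx_i^{-5/3}$. Our hypotheses on the window are:

- ⋄ **H1 (initial state).** $u(x,0)\ge k\max(x,x_i)^{-5/3}$. The cusp may thus have been levelled inside $x_i$.
- ⋄ **H2 (heating).** $D\ge0$, with $D\le D_{\rm in}(t)$ for $x\le x_n$ and $D\le D_{\rm out}(t)$ for $x\ge x_i$. Its dependence on $x$ and $t$ is otherwise free.
- ⋄ **H3 (losses).** $\nu\le\bar\nu(x)$, where $\bar\nu\ge0$ is non-increasing.

Outside the window we assume only $u\ge0$. Either edge may absorb every particle that reaches it.

**Theorem 1.** *Let $u\ge0$ be a classical solution of Eq. (2.2) on the window, satisfying H1–H3. Then for all $x\le x_c$,*

$$
3\int_0^xu(y,T)\,y^2dy\ \ge\ 3k\int_0^x\max(y,x_0)^{-5/3}\,y^2dy-\Delta,\tag{2.5}
$$

*where*

$$
\Delta=u_i\Big[\frac{q(1+q)}2x_n^3+\frac{3\tau_{\rm in}x_-}{1-q}\Big]+3kT\int_{x_-}^{x_+}\bar\nu\,\max(x,x_i)^{-5/3}x^2dx .\tag{2.6}
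$$

Comparing cumulative masses is a standard device for diffusion equations [15]. We apply it to intervals with two free endpoints, which removes the need for boundary data.

*Proof.* **Outer comparison profile.** Let $s(t)^2=x_i^2+6\int_0^tD_{\rm out}\,dt'$, so that $s(T)=x_0$. Set

$$
F(x,t)=\begin{cases}k\max(x,s(t))^{-5/3},&x\le x_c,\\[2pt] \frac53kx_0^{-2/3}\,(1/x-1/x_+),&x_c\le x\le x_+,\end{cases}\qquad S(x,t)=3\int_0^xF\,y^2dy .
$$

The function $F$ is continuous, is non-increasing in $x$ and $t$, and vanishes at $x_+$. Its second branch falls faster than $kx^{-5/3}$, so H1 gives $F(x,0)\le u(x,0)$ on the window.

For $x\le s$ we have $\partial_tS\le0$, and $F$ is flat. For $x>s$ we have $\partial_tS=-5kD_{\rm out}s^{-2/3}$, while $3x^2D\,\partial_xF=-5kD\min(x^{-2/3}\!,\,\cdot)$ takes the value $-5kDx^{-2/3}$ on the first branch and $-5kDx_0^{-2/3}$ on the second. Since $x,x_0\ge s\ge x_i$, H2 gives

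$$
\partial_tS\le3x^2D\,\partial_x^-F\tag{2.7}
$$

throughout the window. Here $\partial_x^\mp$ denote left and right derivatives.

**Inner comparison profile.** Set $n(x)=u_i(1-x_-/x)/(1-q)$ for $x\le x_n$, and $n(x)=F(x,0)$ beyond. Let $N(x)=3\int_{x_-}^xn\,y^2dy$. H2 and direct integration give

$$
3x^2D\,\partial_x^+n\le\frac{3u_ix_-D_{\rm in}}{1-q},\qquad S(x,t)-N(x)\le\delta_0\equiv\frac{q(1+q)}2u_ix_n^3 .\tag{2.8}
$$

Define

$$
\delta(t)=\delta_0+\frac{3u_ix_-}{1-q}\int_0^tD_{\rm in}\,dt'+3t\int_{x_-}^{x_+}\bar\nu\,n\,x^2dx ,
$$

so that $\delta(T)\le\Delta$.

**Comparison.** For $\epsilon>0$ and $x_-\le a\le b\le x_+$, put

$$
Z(a,b,t)=3\int_a^bu\,x^2dx-S(b,t)+N(a)+\delta(t)+\epsilon(1+t).
$$

By Eq. (2.8), $Z>0$ when $a=b$. It is also positive at $t=0$, because $u\ge F$ then. Suppose that $Z$ first vanishes at $(a,b,t)$, with $a<b$. Then $(a,b)$ minimises $Z$ at that time, and $\partial_tZ\le0$.

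We have $\partial_bZ=3b^2(u-F)(b)$. If $b<x_+$, this vanishes. If $b=x_+$, minimality gives $u\le F=0$, so again $u(b)=F(b)$. In the same way, $\partial_aZ=3a^2(n-u)(a)$ and $n(x_-)=0$ give $u(a)=n(a)$.

Moving either endpoint inward cannot lower $Z$. Hence

$$
\partial_xu(b)\ge\partial_x^-F(b),\qquad \partial_xu(a)\le\partial_x^+n(a),
$$

and $Y(y)\equiv\int_a^y(n-u)x^2dx\ge0$ for $a\le y\le b$. Since $\bar\nu$ is non-increasing,

$$
\int_a^b\bar\nu\,(n-u)\,x^2dx=\bar\nu(b)Y(b)+\int_a^bY\,d(-\bar\nu)\ge0 .
$$

Inserting these inequalities and H3 into Eq. (2.2), we obtain

$$
\partial_tZ\ge\big[3b^2D\,\partial_x^-F(b)-\partial_tS(b)\big]+\Big[\dot\delta-3a^2D\,\partial_x^+n(a)-3\int_a^b\bar\nu\,n\,x^2dx\Big]+\epsilon .
$$

Both brackets are non-negative, by Eqs. (2.7) and (2.8). This contradicts $\partial_tZ\le0$, so $Z>0$ at all times.

Taking $a=x_-$, $b=x$ and $\epsilon\to0$ proves Eq. (2.5) for $x\ge x_-$. For $x<x_-$ its right-hand side is negative, because $u_ix_-^3\le\delta_0$. ∎

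### 2.4 Heating and capture

We now estimate the inputs of Theorem 1 for the Milky Way, with $T=10$ Gyr.

**Inner edge.** The total mass inside 1 pc is below $5.8\times10^6M_\odot$ [14]. Placing all of it at the center bounds the phase volume of orbits confined there by $\frac13(2\pi)^3(GM\times1\,{\rm pc}/2)^{3/2}$, which corresponds to $x<1.9$ pc. We take $x_-=1.9$ pc and $x_n=6$ pc. Nothing is then assumed about orbits confined to the central parsec.

**Stars.** Perturbers of masses $m_j$ and mass distribution functions $f_j$ give [13]

$$
D_E=16\pi^2G^2\ln\Lambda\sum_jm_j\int f_j(E')\min(h,h')\,dE' .\tag{2.9}
$$

For an isothermal cluster with circular speed $v_\star$, one has $f_\star\propto e^{-2E/v_\star^2}$ and $h\propto e^{3E/v_\star^2}$. The integral equals $\frac32v_\star^2f_\star h$, and

$$
D=\frac2{\sqrt\pi}\,\frac{Gm_\star v_\star\ln\Lambda}{v_0^2}.
$$

With $m_\star=M_\odot$, $v_\star=120\ {\rm km\,s^{-1}}$ and $\ln\Lambda=15$, this gives $DT=7.4\ {\rm pc}^2$. A lighter cluster at earlier times heats less.

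**Stellar black holes.** We add $N_{\rm b}=2.5\times10^4$ black holes of mass $m_{\rm b}=10M_\odot$ inside 1 pc [16]. For an $r^{-7/4}$ cusp their mean square speed is $\langle v^2\rangle=5GM_\bullet/{\rm pc}$. Using $\min(h,h')\le h'$ in Eq. (2.9),

$$
D_E\le\frac{16\pi^2}{3}G^2\ln\Lambda\;N_{\rm b}m_{\rm b}^2\langle v^2\rangle .
$$

With $\langle w^2\rangle\ge v_0^2$, this gives $DT\le9.4\ {\rm pc}^2$ for $x\ge6$ pc. Further in, Sgr A* raises $\langle w^2\rangle$, to about $3.4\times10^4\ {\rm km^2\,s^{-2}}$ at $x_-$, so the bound stays near $10\ {\rm pc}^2$. We adopt $18\ {\rm pc}^2$ for stars and black holes together.

**Capture.** Sgr A* swallows orbits with angular momentum below $L_c=4GM_\bullet/c$. The rate is greatest when the loss cone is full, so $\bar\nu=4\pi^2L_c^2/g$, which is non-increasing in $x$. We apply today's value at all times.

Write $v_c^2\le GM_\bullet/r+v_1^2$. Changing variable to $E=\Phi(r)$ and using $x\ge r$, the last term of Eq. (2.6) is at most

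$$
u_i\,\frac{4\pi^2L_c^2T}{\kappa v_0^3}\Big[\frac{GM_\bullet}{1\,{\rm pc}}+v_1^2\Big(\ln\frac{x_i}{1\,{\rm pc}}+\frac35\Big)\Big].\tag{2.10}
$$

**Benchmarks.** Table 1 defines five classes of histories:

- ⋄ **A:** heating by stars alone.
- ⋄ **B (fiducial):** stars and stellar black holes. A core formed on orbits with $x>63$ pc has no effect.
- ⋄ **C and D:** outer heating 10 and 100 times stronger than in B, as molecular clouds might provide [17]. The initial cusp may be levelled inside 90 and 240 pc, respectively.
- ⋄ **E:** the cusp may be levelled inside 1 kpc before the cluster forms.

| | $x_i$ | $\tau_{\rm in}$ | $\tau_{\rm out}$ | $x_0$ | $\lambda$ | $x_+$ | $v_1$ | $\Delta/M_\odot$ |
|---|---|---|---|---|---|---|---|---|
| A | 6 | 7.5 | 7.5 | 9 | 8 | 85 | 140 | $2.67\times10^5$ |
| B | 6 | 18 | 18 | 12 | 4 | 63 | 140 | $3.82\times10^5$ |
| C | 14 | 18 | 183 | 36 | 4 | 189 | 230 | $1.51\times10^5$ |
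| D | 60 | 18 | 1800 | 120 | 4 | 630 | 230 | $1.66\times10^4$ |
| E | 520 | 18 | $1.49\times10^4$ | 600 | 4 | 3150 | 230 | $5.8\times10^2$ |

*Table 1. Benchmarks. Lengths are in pc, $\tau$ in ${\rm pc}^2$ and $v_1$ in ${\rm km\,s^{-1}}$.*

**Limitations.** Theorem 1 is exact for Eq. (2.2), but the inputs in Table 1 are astrophysical estimates. The equation itself assumes sphericity, isotropy and slow, centered growth. The 3% agreement with [1] in Sec. 2.2 supports the use of isotropy, but is not a proof.

Objects in the central parsec still act on window orbits that pass through it, and that action must obey H2 and H3. A long-lived massive companion of Sgr A*, or assembly of the cluster from infalling clumps, could violate them.

Benchmark B also implies that at least 7% of the mass inside 14 pc is dark. Recent dynamical fits allow only a few percent in their dark component [18]. A contracted profile resembles the stellar one and may be partly absorbed in the mass-to-light ratio. If that constraint is confirmed for this shape, one should use C or D, whose bounds correspond to 4% and 1%.

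### 2.5 Depletion due to dark matter annihilations

Annihilation adds $\langle\sigma v\rangle\bar\rho/m_\chi$ to $\nu$, where $\bar\rho$ is the DM density averaged over the energy shell. Even for the unheated spike of Sec. 2.2, $\bar\rho\simeq2.6\times10^5M_\odot\,{\rm pc}^{-3}$ at the inner edge, and it falls outward. We allow $5\times10^5M_\odot\,{\rm pc}^{-3}$.

We restrict to $\langle\sigma v\rangle/m_\chi\le3\times10^{-27}\ {\rm cm^3\,s^{-1}\,GeV^{-1}}$, roughly the range left open by Planck [19]. The rate is then below a constant $\nu_0$ with $\nu_0T=0.018$. Applying Theorem 1 to $e^{\nu_0t}u$ costs a factor $e^{-2\nu_0T}>0.96$ in the signal, which we include.

## 3 γ-ray flux from dark matter annihilation

For self-conjugate DM, the prompt flux is

$$
\frac{d\Phi_\gamma}{dE_\gamma}=\frac{\langle\sigma v\rangle}{8\pi m_\chi^2}\frac{dN_\gamma}{dE_\gamma}J,\qquad J=\int d\Omega\int dl\,\rho^2 .\tag{3.1}
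$$

As in [2], we use a cone of half-angle $0.1^\circ$ and $R_\odot=8.2$ kpc. The cone contains the ball of radius $R=14.3$ pc.

We first turn Theorem 1 into a bound on the DM mass $M(r)$ inside radius $r$. Let

$$
Q(y)=\frac{\Gamma(3/2,y)}{\Gamma(3/2)}={\rm erfc}\sqrt y+2\sqrt{y/\pi}\,e^{-y}.
$$

**Lemma 2.** *If Eq. (2.5) holds, then in every potential satisfying Eq. (2.3),*

$$
M(r)\ge\widehat M(r)-\Delta,\qquad \widehat M(r)=3k\int_0^{x_c}\max(x,x_0)^{-5/3}\,Q\big(3\ln_+(x/r)\big)\,x^2dx .\tag{3.2}
$$

*Proof.* Let $P(x)$ be the fraction of the energy shell $x$ that lies inside $r$. The shell has radial weight $r'^2w(r')$. For two energies $E_1<E_2$, the ratio $w_1/w_2$ decreases outward, so $P$ is non-increasing in $x$. Also $0\le P\le1$.

Integrating Eq. (2.5) by parts against $P$ therefore gives

$$
M(r)\ge3\int_0^{x_c}uP\,x^2dx\ge3\int_0^{x_c}F(x,T)\,P\,x^2dx-\Delta .
$$

The non-increasing function $F\,\mathbf 1_{x<x_c}$ is a positive superposition of steps $\mathbf 1_{x<y}$ with $y\le x_c$. It is thus enough to treat one step.

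A step has density proportional to $w^3$ in the true potential, and to $w_0^3$ in the reference one. Both densities are supported in $r'\le y$, and they have the same total mass. Moreover,

$$
E-\Phi(r')-v_0^2\ln(y/r')
$$

has derivative $(v_0^2-v_c^2)/r'\le0$. So $w^3-w_0^3$ changes sign at most once, from positive to negative. The true potential therefore encloses at least as much mass at every radius.

In the reference potential, direct integration gives $P=Q(3\ln_+(x/r))$. ∎

**Theorem 3.** *Let $m_1=\widehat M(R/2)-\Delta$, $m_2=\widehat M(R)-\widehat M(R/2)$ and $V=4\pi R^3/3$. If Eq. (3.2) holds and $7m_1\ge m_2$, then*

$$
J\ge\frac{8}{R_\odot^2V}\Big(m_1^2+\frac{m_2^2}{7}\Big).\tag{3.3}
$$

*Proof.* The average of $l^{-2}$ over a sphere around Sgr A* is at least $R_\odot^{-2}$. Hence $J\ge R_\odot^{-2}\int_{r<R}\rho^2\,d^3r$.

Let $\tilde\rho$ equal $\rho_1=8m_1/V$ inside $R/2$, and $\rho_2=8m_2/(7V)$ between $R/2$ and $R$. Since $\rho_1\ge\rho_2\ge0$, Eq. (3.2) gives

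$$
\int\rho\tilde\rho=(\rho_1-\rho_2)M(R/2)+\rho_2M(R)\ge\int\tilde\rho^2 .
$$

Then $\int\rho^2\ge2\int\rho\tilde\rho-\int\tilde\rho^2\ge\int\tilde\rho^2$, which is Eq. (3.3). ∎

Appendix A gives $\widehat M$ in closed form. The condition $7m_1\ge m_2$ holds in all five benchmarks, and Table 2 lists the resulting floors.

For comparison, the NFW halo of [2] has $J=5.48\times10^{20}\ {\rm GeV^2\,cm^{-5}}$. Their heated $r^{-3/2}$ spike adds at most $1.0\times10^{20}$, its value without annihilation, so $J_{\rm NFW}\le6.5\times10^{20}$. Their cored halo of inner slope 0.4, with a heated spike, has $J_{\rm core}\simeq8.3\times10^{18}$. Their flat core gives less.

| | $\widehat M(R/2)/M_\odot$ | $\widehat M(R)/M_\odot$ | $J_{\min}$ (${\rm GeV^2\,cm^{-5}}$) | $J_{\min}/J_{\rm NFW}$ | $J_{\min}/J_{\rm core}$ |
|---|---|---|---|---|---|
| A | $1.30\times10^6$ | $3.97\times10^6$ | $8.6\times10^{22}$ | 130 | $1.0\times10^4$ |
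| B | $1.03\times10^6$ | $3.41\times10^6$ | $5.1\times10^{22}$ | 78 | 6100 |
| C | $3.80\times10^5$ | $1.89\times10^6$ | $1.5\times10^{22}$ | 23 | 1800 |
| D | $9.14\times10^4$ | $5.38\times10^5$ | $1.4\times10^{21}$ | 2.1 | 170 |
| E | $1.07\times10^4$ | $6.96\times10^4$ | $2.4\times10^{19}$ | 0.04 | 2.9 |

*Table 2. Lower bounds on $J$, including the factor 0.96 of Sec. 2.5.*

## 4 Results

### 4.1 Use of the H.E.S.S. data

The $\chi^2$ test of [2] assumes no background model and depends only on the predicted flux. For each mass and channel it is therefore an upper bound on $\langle\sigma v\rangle J$. If $\langle\sigma v\rangle_{\rm BSSS}$ is their 95% C.L. limit for the heated NFW spike, then

$$
\langle\sigma v\rangle\le\langle\sigma v\rangle_{\rm BSSS}\,\frac{J_{\rm NFW}}{J_{\min}} .\tag{4.1}
$$

This holds for all eight of their channels and at every mass, within the range of Sec. 2.5. No new treatment of the data is needed.

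### 4.2 Limits on dark matter annihilation

For $W^+W^-$ and $b\bar b$, the heated limits of [2] are approximately $10^{-24}$–$10^{-23}\ {\rm cm^3\,s^{-1}}$, depending on the mass. In benchmark B, Eq. (4.1) turns this range into

$$
\boxed{\ \langle\sigma v\rangle\lesssim1.3\times10^{-26}\ \text{to}\ 1.3\times10^{-25}\ {\rm cm^3\,s^{-1}}.\ }
$$

With stars alone, which is the heating considered in [2], the gain is 130. The limit on the heated NFW spike is still improved when the outer heating is a hundred times the fiducial value. Benchmark E improves on the cored $J$ factors, but is not competitive with Planck.

As a check, take $m_\chi=10$ TeV and the $W^+W^-$ fit $dN_\gamma/dy=0.73\,y^{-3/2}e^{-7.8y}$, where $y=E_\gamma/m_\chi$ [20]. At 1 TeV the measured flux is $E_\gamma^2\,d\Phi_\gamma/dE_\gamma\simeq2.3\times10^{-9}\ {\rm GeV\,cm^{-2}\,s^{-1}}$ [3]. Allowing 30% more for errors, this single point gives $\langle\sigma v\rangle<1.4\times10^{-25}\ {\rm cm^3\,s^{-1}}$.

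The floor also improves the line limits of [4] for a heated spike. Their profile with slope $3/2$ has $J\simeq6.6\times10^{21}\ {\rm GeV^2\,cm^{-5}}$ in the $1.1^\circ$ MAGIC aperture. Benchmark B supplies more than seven times this from the central $0.1^\circ$ alone.

Two comparisons are less favourable. The limits of [2] for a surviving steep spike can be stronger than ours, but they require the survival that is disputed in [5–7]. The H.E.S.S. halo search reaches $3.7\times10^{-26}\ {\rm cm^3\,s^{-1}}$ for $W^+W^-$ at 1.5 TeV [21], and would itself gain from contraction. It relies, however, on a cusp being present today at hundreds of parsecs, which our bound does not need.

#### 4.2.1 Effect of the halo normalisation and the potential

Both $\widehat M$ and $\Delta$ are proportional to $k$, so $J_{\min}\propto A^{2/3}$, compared with $A^2$ for an uncontracted halo. Raising the local density from 0.383 to $0.55\ {\rm GeV\,cm^{-3}}$ raises the floor by 27%.

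A halo fitted before contraction has a lower normalisation, $A\simeq100\,M_\odot\,{\rm pc}^{-2}$ [22], which multiplies the floor by 0.70. Lowering $v_0$ to $100\ {\rm km\,s^{-1}}$ at fixed phase volumes multiplies that of B by another 0.70. With both changes, the gain over the heated NFW benchmark is still about 38.

## 5 Conclusion and Outlook

If the Galactic nucleus grew slowly inside an NFW cusp, destroying the spike does not remove the annihilation signal from Sgr A*. Theorems 1 and 3 bound that signal from below. They use only the initial phase-space density, upper bounds on heating and capture, and a lower bound on the circular speed. For stars and stellar black holes, the resulting H.E.S.S. limits are 78 times stronger than those of [2] for a heated NFW spike.

The floor is not sharp, since it discards the central $r^{-3/2}$ cusp and all emission outside 14 pc. It also comes from an extended region, so a morphological analysis could separate it from the point source. The remaining uncertainty is the DM content of the nuclear star cluster, which stellar kinematics is beginning to test [18].

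## A Closed form of the enclosed mass

Integrating Eq. (3.2) by parts gives

$$
\widehat M(r)=\int_0^\infty S\big(\min(re^z,x_c),T\big)\,\frac{3^{3/2}z^{1/2}e^{-3z}}{\Gamma(3/2)}\,dz .
$$

With $y=x/x_0$, the ratio $S/(kx_0^{4/3})$ equals $y^3$ for $y\le1$, and $\frac94y^{4/3}-\frac54$ for $1\le y\le\lambda$.

Put $\xi=r/x_0\le\lambda$, $z_0=\ln_+(1/\xi)$ and $z_c=\ln(\lambda/\xi)$. Then $\widehat M=kx_0^{4/3}\mu$, where

$$
\mu=\frac{\xi^3(3z_0)^{3/2}}{\Gamma(5/2)}+\frac94\Big(\frac95\Big)^{3/2}\xi^{4/3}\Big[Q\big(\tfrac53z_0\big)-Q\big(\tfrac53z_c\big)\Big]-\frac54Q(3z_0)+\frac94\lambda^{4/3}Q(3z_c).
$$

In benchmark B, $kx_0^{4/3}=7.17\times10^5M_\odot$, and the four terms are

$$
\begin{aligned}\mu(R/2)&=0.308+1.458-0.469+0.138=1.435,\\ \mu(R)&=0+5.097-1.250+0.913=4.760 .\end{aligned}
$$

Eqs. (2.6) and (2.10) give $\Delta=1317\,(45.0+150.1+95.1)\,M_\odot$. Hence $m_1=6.46\times10^5M_\odot$ and $m_2=2.384\times10^6M_\odot$, so that

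$$
\int\tilde\rho^2\,d^3r=8.03\times10^8\,M_\odot^2\,{\rm pc}^{-3}.
$$

One such unit contributes $6.61\times10^{13}\ {\rm GeV^2\,cm^{-5}}$ to $J$. Including the factor 0.96 gives the entry in Table 2.
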